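# Mixing interval maps with no maximal measure, or with uncountably many

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real $r\ge1$ we determine exactly which values of topological entropy, local entropy and derivative growth rate occur together for mixing $C^r$ interval maps with no measure of maximal entropy. In particular the local entropy can be any positive number not exceeding the topological entropy. This disproves a conjecture of Buzzi and Ruette in every finite smoothness class. We also construct mixing $C^1$ interval maps with uncountably many ergodic measures of maximal entropy, answering a question of Ruette.

## 1. Known and new results

Let $f$ be a continuous self-map of a compact interval. A *maximal measure* is an invariant probability measure of entropy $h_{\rm top}(f)$. *Mixing* means topologically mixing. Let $\operatorname{sep}(n,\delta,Y)$ be the largest cardinality of an $(n,\delta)$-separated subset of $Y$, and let $\mathcal B_n(x,\varepsilon)=\{y:|f^jy-f^jx|\le\varepsilon,\ 0\le j<n\}$. Put
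$$h_{\rm top}(Y,f)=\lim_{\delta\to0}\limsup_n\tfrac1n\log\operatorname{sep}(n,\delta,Y),$$
$$h_{\rm loc}(f)=\lim_{\varepsilon\to0}\lim_{\delta\to0}\limsup_n\tfrac1n\log\sup_x\operatorname{sep}(n,\delta,\mathcal B_n(x,\varepsilon)).$$
Let $C(f)$ be the set of points having no neighbourhood on which $f$ is monotone, and put $h_{\rm crit}(f)=h_{\rm top}(C(f),f)$. For $f\in C^1$ put $\Lambda(f)=\lim\frac1n\log\|(f^n)'\|_\infty$. For non-integer $r$, the class $C^r$ is the usual Hölder class.

### Previous results

The following restrictions are known.

- **(K1)** A mixing map has $h_{\rm top}>\frac12\log2$ (see [9, Chapter 4]).
- **(K2)** If $h_{\rm loc}(f)=0$, a maximal measure exists (Misiurewicz [5]).
- **(K3)** If $f$ is $C^1$ and $h_{\rm top}(f)>h_{\rm crit}(f)+h_{\rm loc}(f)$, a maximal measure exists (Buzzi–Ruette [3]).
- **(K4)** If $f$ is $C^r$, $r>1$, and $h_{\rm top}(f)>\frac1r\log\|f'\|_\infty$, a maximal measure exists (Burguet [1]).

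In the other direction, following examples of Gurevich–Zargaryan [4] and Buzzi [2], Ruette [8] constructed for each integer $r\ge1$ mixing $C^r$ maps with no maximal measure. They satisfy
$$h_{\rm top}=h_{\rm loc}=\Lambda/r\ge\log14,\qquad h_{\rm crit}=0 .$$
She conjectured that the Markov extension has a maximal measure whenever $h_{\rm top}>h_{\rm loc}$. Buzzi and Ruette [3] conjectured that *every continuous interval map with $h_{\rm top}>h_{\rm loc}$ has a maximal measure*. They also left open whether (K3) is optimal when $h_{\rm crit}>0$.

By a result of Buzzi reported in [8], a transitive interval map with Hölder derivative has at most one maximal measure. Ruette [8] asked whether a less smooth transitive map can have several. To my knowledge, these questions have remained open.

### New results

**Theorem A.** *Let $r\ge1$ be real, and let $h,\ell,c,\Lambda$ be real numbers with $c\ne h$. There is a mixing $C^r$ interval map $f$ with no maximal measure and with*
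$$h_{\rm top}(f)=h,\qquad h_{\rm loc}(f)=\ell,\qquad h_{\rm crit}(f)=c,\qquad\Lambda(f)=\Lambda$$
*if and only if*
$$h>\tfrac12\log2,\qquad 0<\ell\le h\le\Lambda/r,\qquad h-\ell\le c<h.\tag{1}$$
*The map can be taken $C^\infty$ except at one point, with $\|f'\|_\infty=e^\Lambda$.*

**Corollary.** *The triples $(h_{\rm top},h_{\rm loc},\Lambda)$ of mixing $C^r$ interval maps with no maximal measure are exactly the triples $(h,\ell,\Lambda)$ with $h>\frac12\log2$ and $0<\ell\le h\le\Lambda/r$.*

Any choice $\ell<h$ disproves the Buzzi–Ruette conjecture. The choice $c=h-\ell$ shows that (K3) is optimal for every ratio $h_{\rm crit}/h_{\rm top}\in[0,1)$. Theorem A does not treat the boundary case $c=h$, but the Corollary has no exceptions.

**Theorem B.** *For every $h>\frac12\log2$ there is a mixing $C^1$ interval map of entropy $h$, which is $C^\infty$ except at one point and has continuum many ergodic maximal measures.*

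By Buzzi's uniqueness result, $C^1$ cannot be replaced here by $C^r$ for any $r>1$.

*Necessity in Theorem A and the Corollary.* Clearly $\ell,c\le h$. By (K1)–(K3), $h>\frac12\log2$, $\ell>0$ and $h\le c+\ell$. For $r=1$, the inequality $h\le\Lambda$ is the Lipschitz bound on entropy. If $r>1$ and $h>\Lambda/r$, then (K4) applies to a high iterate of $f$, and averaging gives a maximal measure for $f$. ∎

The rest of the paper gives the constructions. Creating entropy by small fast oscillations near a homoclinic orbit is classical [7, 2, 8]. The new point in Theorem A is to spread the oscillations over exponentially many cylinders of a horseshoe, so that only part of the entropy is local. In Theorem B, each group of oscillations is aimed at a horseshoe created by an earlier group.

We use three standard theorems; see [7], [6] and [9, Chapter 4]. An *$N$-horseshoe* is a family of $N$ disjoint nondegenerate compact intervals, the image of each of which contains them all.

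- **(T1)** A continuous piecewise affine interval map with slopes $\pm s$, $s>1$, has entropy $\log s$.
- **(T2)** If $f^n$ has an $N$-horseshoe, then $h_{\rm top}(f)\ge\frac1n\log N$. Conversely, if $0<b<h_{\rm top}(f)$, there are arbitrarily large $n$ for which $f^n$ has an $N$-horseshoe with $N\ge e^{bn}$.
- **(T3)** Topological entropy is lower semicontinuous on continuous interval maps with the uniform topology.

## 2. The common construction

Fix $0\le c<h\le\Lambda$ with $h>\frac12\log2$. Put $L=e^\Lambda$ and $\alpha=h/\Lambda$, so that $L^\alpha=e^h$.

### 2.1. A map of constant slope

Choose a transcendental number $s$ with $\max(\sqrt2,e^c)<s<e^h$. Let $g(x)=\operatorname{dist}(sx,2\mathbb Z)$ on $[0,1]$. Its set of turning points is $T=\{j/s:1\le j<s\}$, and $g(T)\subset\{0,1\}$. The point $p=2/(s+1)$ is fixed, with slope $-s$. It is interior to $I_s=[\max(0,2-s),1]$, and $g(I_s)=I_s$.

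Every nondegenerate interval $J$ has an iterate containing $I_s$. Indeed, if $s>2$, either $|gJ|\ge\frac s2|J|$, or $J$ contains two turning points and $gJ=[0,1]$. If $s<2$, either $|g^2J|\ge\frac{s^2}2|J|$, or both $J$ and $gJ$ contain $1/s$, and then $g^2J\supset I_s$.

Hence the iterated preimages of $p$ are dense. Their orbits avoid $T$: the point $0$ is fixed, and $g^n(1)$ is an integer polynomial in $s$, so it differs from $p$.

A *regular branch of order $n$* is an affine map $\psi$ on a compact interval $J$ such that $g^n\psi=\mathrm{id}$ and $g^j(\psi J)\cap T=\emptyset$ for $0\le j<n$. Compositions of regular branches are regular.

**Lemma 1.** *There are a compact interval $U$ centred at $p$ and disjoint from $T$, and regular branches $\psi_1,\dots,\psi_D:U\to U$ of a common order $q$, with disjoint images and $\log D>cq$.*

*Proof.* The set $T_n=\bigcup_{j=1}^ng^j(T)$ has at most $n+1$ points. Suppose $J\cap T_n=\emptyset$ and $g^n(J')\supset J$. Then some subinterval of $J'$ is mapped exactly onto $J$ by $g^n$, and it cannot meet $T$ on the way. So there is a regular branch $J\to J'$ of order $n$.

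Apply (T1) and (T2) to $g|_{I_s}$ with $c<b<\log s$, and discard the intervals that meet $T_n$. For a large $n$ we obtain disjoint intervals $J_1,\dots,J_N\subset I_s$ with $\log N>cn$, and regular branches $\theta_{ij}:J_j\to J_i$ of order $n$. For each $m$, the $N^m$ maps
$$\Theta_{i_1\dots i_m}=\theta_{1i_1}\theta_{i_1i_2}\cdots\theta_{i_m1}:J_1\to J_1$$
have disjoint images.

The interior of $J_1$ contains a preimage of $p$. So for a small interval $U$ centred at $p$ there is a regular branch $\zeta:U\to J_1$. Choose $k$ with $g^kU\supset I_s$. Since $T_k$ is finite, one of the maps above, say $\Theta_*$, has image disjoint from $T_k$. Thus there is a regular branch $\zeta':\Theta_*J_1\to U$.

The $N^m$ branches $\zeta'\Theta_*\Theta_{i_1\dots i_m}\zeta$ have disjoint images and order $nm+\text{const}$. Take $m$ large. ∎

Put $E_0=\bigcup_i\bigcup_{j=0}^qg^j(\psi_iU)$. This compact set contains $U$ and misses $T$. Let $B:U\to U$ be the inverse branch of $g$ fixing $p$.

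**Lemma 2.** *There are open intervals $H_t$ centred at the points $t\in T$, with disjoint closures contained in $(0,1)\setminus E_0$, having the following property. The common value $u_t\in(0,1)$ of $g$ at the endpoints of $H_t$ is an iterated preimage of $p$, and its orbit avoids the closure of $H=\bigcup_tH_t$.*

*Proof.* The set $E_1=E_0\cup\{0,1\}\cup\{ps^{-j}:j\ge1\}$ is compact and misses $T$. Take $0<\delta_0<\min(\operatorname{dist}(E_1,T),1/(2s))$. Let $O$ be the finite orbit of a preimage of $p$ lying within $\delta_0$ of $1/s$.

Put $T'=T\cap g^{-1}(1)$. For $t\in T'$ give $H_t$ the radius $\delta_1=\operatorname{dist}(O,T')\in(0,\delta_0]$. Then $u_t=1-s\delta_1$ belongs to $O$. If its orbit met the closure of one of these intervals, it would do so at an endpoint. Then $u_t$ would be periodic, hence equal to $p$. But $p\in E_0$ is not such an endpoint.

For $t\in T\setminus T'$ use the radius $ps^{-j-1}$, with $j$ so large that this is less than $\delta_0$ and $\operatorname{dist}(O,T)$. Then $u_t=ps^{-j}$, whose orbit lies in $E_1$. ∎

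### 2.2. Changing the slope to $L$

Call the $H_t$ *holes*. Let $\tau(x)=\min\{n\ge0:g^nx\in H\}\le\infty$. The set $\Omega=\{\tau<\infty\}$ is open and dense. Its complement $K$ is compact and forward invariant, and contains $0$ and $\partial H$. Call the components of $\Omega$ *gaps*.

Since $\partial H\subset K$, the function $\tau$ is locally constant on $\Omega$. It therefore has a constant value $\tau(G)$, the *depth*, on each gap $G$. The map $g^{\tau(G)}$ sends $G$ affinely into a hole. It is onto that hole if both endpoints of $G$ lie in $K$; we then call $G$ *full*. Only a gap containing $1$ can fail to be full. Comparing lengths, there are $O(s^k)$ gaps of depth $k$. Hence
$$\Gamma(\beta)=\sum_Ge^{-\beta\tau(G)}$$
is finite and continuous for $\beta>\log s$. Write $\Gamma=\Gamma(h)$.

Put $\rho(x)=(s/L)^{\tau(x)}/|H_t|$ if $g^{\tau(x)}x\in H_t$, and $\rho=0$ on $K$. Then $\varphi(x)=\int_0^x\rho$ is a homeomorphism onto a compact interval $X$. For $x\notin H$ we have $s\rho(gx)=L\rho(x)$.

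We transport all objects by $\varphi$ and keep their names, except that we write $F=\varphi g\varphi^{-1}$. **Now every hole has length $1$, and $F$ is affine with slope $\pm L$ on each component of $X\setminus H$.** The maps $\psi_i$ and $B$ are affine, with slopes $\pm L^{-q}$ and $-L^{-1}$.

By Lemma 2, for a large integer $a$ there are affine maps $A_t:U\to X$ with $A_tp=u_t$, $F^aA_t=\mathrm{id}$, and $F^j(A_tU)\cap\overline H=\emptyset$ for $0\le j\le a$. Let $E$ be the union of $E_0$ and these sets $F^j(A_tU)$. Put
$$\kappa=\operatorname{dist}(E,H)>0,\qquad Q=\{x:F^jx\in E\text{ for all }j\ge0\}\subset K.$$
Then $p\in Q$, and the maps $\psi_i$, $B$, $A_t$ send $Q\cap U$ into $Q$.

**Lemma 3.** *Let $v\in Q$, and let $Y$ be a nondegenerate compact interval containing $v$.*

*(a) For each $y\ne v$ there is an integer $m$ with $0\le m\le\tau(y)$ and $L^m\ge\kappa/|y-v|$.*

*(b) $\sum_{G\subset Y}e^{-h\tau(G)}\le\Gamma\,(|Y|/\kappa)^\alpha$.*

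*(c) $Y$ contains a full gap.*

*Proof.* Let $m$ be least such that $F^mY$ meets $H$. Then $F^m$ is affine on $Y$, and $L^m|Y|\ge\kappa$ because $F^mv\in E$. Taking $Y$ with endpoints $v,y$ gives (a).

The map $F^m$ sends distinct gaps in $Y$ into distinct gaps and lowers depths by $m$. So the sum in (b) is at most $\Gamma e^{-hm}=\Gamma L^{-\alpha m}$, which gives (b).

By (a), $\tau$ is unbounded on $Y\cap\Omega$. So $Y$ meets infinitely many gaps, which gives (c). ∎

Since $D\ge2$, some point $y_*=\psi_i(p)$ differs from $p$. Let $V\subset U$ be the compact interval with endpoints $y_*$ and $By_*$, and let $V^\circ$ be its interior. Then
$$\partial V\subset Q,\qquad p\in V^\circ,\qquad BV\subset V,\qquad B^2V\subset V^\circ .$$
Fix a full gap $G_*\subset V$, of depth $k_*$. Let $H_*=F^{k_*}G_*$, and let $\chi:H_*\to G_*$ be the affine inverse. For the hole $H_*$ we write $A,u$ instead of $A_t,u_t$.

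### 2.3. Filling the holes

Fix increasing $C^\infty$ bijections $S,S_0$ of $[0,1]$ whose derivatives lie in $(0,2]$ on $(0,1)$. Require both to equal $1-e^{-1/(1-x)}$ near $1$, and require $S(x)=e^{-1/x}$ and $S_0(x)=2x$ near $0$. For some $\gamma>0$ we have $S'\ge\gamma\min(S,1-S)$ and $S_0'\ge\gamma(1-S_0)$. Put $\omega=\min(\frac12,\frac12\gamma\kappa)$.

A *step* from $v$ to $v'\ne v$ is an interval $[x_0,x_0+w]$ on which
$$f(x)=v+(v'-v)\,S((x-x_0)/w).$$
It has *width* $w$, *height* $|v'-v|$ and *end values* $v,v'$. All derivatives of $f$ vanish at its endpoints. An *entry piece* is defined in the same way using $S_0$, and an *exit piece* is its mirror image. All three kinds are called *pieces*. For $x$ interior to a piece of width $w$,
$$|f'(x)|\ge\frac\gamma w\,|f(x)-v|>0\quad\text{for one of its end values }v.\tag{2}$$
Suppose $f$ is $C^1$ and equals $F$ off $H$. If $w\le\omega$ and the value $v$ in (2) lies in $Q$, then Lemma 3(a) gives
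$$|(f^{m+1})'(x)|=L^m|f'(x)|\ge2\quad\text{for some }m\le\tau(f(x)).\tag{3}$$

**The background map $f_0$.** It depends on a large integer $k_0$, and equals $F$ off $H$. For a hole $H_t$, let $v,v'\in Q$ be the endpoints of $A_tB^{k_0}V$. They lie on opposite sides of $u_t$. Label them so that $v-u_t$ has the sign of $F'$ just left of $H_t$. Fix an integer $N>1/\omega$, and fill $H_t$ from left to right with:

1. an entry piece from $u_t$ to $v$, of width $2|v-u_t|/L$;
2. $2N$ steps, alternately from $v$ to $v'$ and back;
3. only if $H_t=H_*$: a step from $v$ to $u$, a *plateau* $Z=[z-\omega,z]$ on which $f_0=u$, and a step from $u$ to $v$;
4. the mirror image of the entry piece.

The steps in a given hole all have the same width. The map $f_0$ is $C^\infty$. For large $k_0$, all widths are at most $\omega$ and $|f_0'|\le L$. The number $N_0$ of these *background pieces* does not depend on $k_0$.

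A *filling* is a $C^1$ map $f:X\to X$, equal to $f_0$ off $Z$, for which $Z\setminus\{z\}$ is a union of consecutive steps accumulating only at $z$. A filling is $C^\infty$ except possibly at $z$. Its critical points are the endpoints of pieces that lie in $H$.

Since $f(U)\supset U$, the set
$$I=\overline{\textstyle\bigcup_nf^n(U)}$$
is a compact invariant interval. It contains $H_*=f^{k_*}G_*$. Our examples will be restrictions $f|_I$.

**Lemma 4.** *Let $f$ be a filling such that*

*(i) every critical point has an iterate in $Q$;*

*(ii) for every $x$ interior to a step in $Z$ there is $m\ge1$ with $|(f^m)'(x)|\ge2$.*

*Then $f|_I$ is mixing.*

*Proof.* By (3), property (ii) also holds on background pieces. Off $H$ we have $|f'|=L>1$. Hence $\sup_n|(f^n)'(x)|=\infty$ whenever the orbit of $x$ contains no critical point.

Let $J$ be a nondegenerate interval, and suppose that no iterate of $J$ contains a critical point. If the iterates are pairwise disjoint, then $\int_J\sum_n|(f^n)'|\le|X|$, a contradiction.

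Otherwise $f^iJ$ meets $f^{i+b}J$ for some $i\ge0$ and $b\ge1$. Then $f^{2b}$ is an increasing self-map of the interval $\bigcup_{j\ge0}f^{i+jb}J$. It is not the identity, since derivatives along orbits are unbounded. If $f^{2b}x\neq x$, the open interval between these two points has pairwise disjoint $f^{2b}$-iterates, and the same integral argument gives a contradiction.

So some iterate of $J$ contains a critical point, and a later one contains a point of $Q$. That iterate is nondegenerate, because $f$ is constant on no interval. By Lemma 3(c) it contains a full gap. Later iterates contain in turn a hole $H_t$, the interval $A_tB^{k_0}V$, the interval $V$, and $U$. The intervals $f^nU$ increase and their union is dense in $I$, so $f|_I$ is mixing. ∎

**Tours.** Consider finitely many disjoint nondegenerate compact intervals, called *targets*, each with an odd multiplicity. Their *tour* is the following sequence of moves. Start at $u$ and move to the left endpoint of the leftmost target. Cross that target back and forth as many times as its multiplicity, ending at its right endpoint. Move to the left endpoint of the next target, and continue in the same way. After the last target, return to $u$. Moves of length zero are omitted.

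Each move will be realised by one step. Steps that cross a target are *crossing steps*. The moves connecting consecutive targets are disjoint, so any point lies in at most three non-crossing moves.

## 3. Proof of Theorem A

Assume (1). Then $\alpha r\le1$. Below, $C$ denotes constants independent of $k$ and $k_0$.

### 3.1. The map and its regularity

Let $\vartheta=cq/\log D\in[0,1)$. Let $W_n$ be the set of words $i_1\dots i_n$ over $\{1,\dots,D\}$ such that $i_j=1$ whenever $\lfloor\vartheta j\rfloor=\lfloor\vartheta(j-1)\rfloor$. A prefix of length $j$ of such a word lies in $W_j$, and
$$e^{cqn}/D\le\#W_n=D^{\lfloor\vartheta n\rfloor}\le e^{cqn}.$$
For $\mathbf w=i_1\dots i_n$ write $\psi_{\mathbf w}=\psi_{i_1}\cdots\psi_{i_n}$. Since $c\ge h-\ell$, we can choose $W_k'\subset W_{k^2}$ with
$$\#W_k'=\lceil e^{(h-\ell)qk^2}/D\rceil .$$
Put $M_k=2\lceil e^{\ell qk^2}\rceil+1\le5e^{\ell qk^2}$.

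The $k$-th tour has the targets
$$Y_{k,\mathbf w}=AB^k\psi_{\mathbf w}(V),\qquad\mathbf w\in W_{k^2},$$
with multiplicity $M_k$ if $\mathbf w\in W_k'$, and $3$ otherwise. This tour stays in $AB^kU$, and all its end values lie in $Q$.

We bound the sum of the $\alpha$-th powers of the lengths of its moves.

- There are at most $Ce^{hqk^2}$ crossings, each of length at most $CL^{-k-qk^2}$. They contribute at most $Ce^{-hk}$.
- The first and last moves contribute at most $Ce^{-hk}$.
- Consider consecutive targets whose words have a longest common prefix of length $j$. The move between them has length at most $CL^{-k-qj}$. There are at most $\#W_{j+1}$ such moves, because the targets with a given prefix of length $j+1$ are consecutive. Since $c<h$, the connecting moves contribute at most $C\sum_je^{cqj}e^{-h(k+qj)}\le Ce^{-hk}$.

Concatenate the tours for $k\ge k_0$, and let $d_0,d_1,\dots$ be the lengths of the moves. Put $R_i=\sum_{j\ge i}d_j^\alpha$. We have shown that
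$$R_0\le Ce^{-hk_0}.\tag{4}$$
Take $k_0$ so large that $2\sqrt{R_0}\le\omega$. Since $d_i^\alpha/\sqrt{R_i}\le2(\sqrt{R_i}-\sqrt{R_{i+1}})$, we can choose widths $w_i\ge d_i^\alpha/\sqrt{R_i}$ with $\sum w_i=\omega$. Define $f$ on $Z$ by realising the moves as consecutive steps of these widths, and put $f(z)=u$. The map $f$ is continuous.

Since $d_i\le1$ and $\alpha r\le1$, we have $d_i\le d_i^{\alpha r}\le R_i^{r/2}w_i^r$. So on the $i$-th step
$$|f^{(j)}|\le\|S^{(j)}\|_\infty\,R_i^{r/2}\,w_i^{\,r-j}\qquad(j\ge1).\tag{5}$$
Let $m=\lfloor r\rfloor$. The derivatives of orders $1,\dots,m$ tend to $0$ at $z$, so $f$ is $C^m$.

If $r>m$, then (5) with $j=m+1$ shows that $f^{(m)}$ is $(r-m)$-Hölder on each step, with a uniform constant. It vanishes at the endpoints of all steps and at $z$, so it is $(r-m)$-Hölder on $Z$. Thus $f$ is $C^r$.

By (5), $|f'|\le1$ on $Z$. So $|f'|\le L$ everywhere, while $f'(p)=-L$. Hence $\|(f|_I)'\|_\infty=L$ and $\Lambda(f|_I)=\Lambda$.

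All end values lie in $Q$ and all widths are at most $\omega$. By (3) and Lemma 4, $f|_I$ is mixing.

### 3.2. Every invariant measure has entropy less than $h$

End values lie in $K$, so a gap that meets the image of a piece is full and contained in that image. Let $\mathcal R$ be the family of intervals $R=P\cap f^{-1}G$, where $P$ is a piece and $G\subset f(P)$ is a gap. These intervals partition the set of points of $H$ that return to $H$.

On $R$ the first return time is $t(R)=1+\tau(G)$. The return map sends $R$ diffeomorphically onto a hole, with derivative of modulus at least $2$ by (3). By Lemma 3(b) and (4),
$$\sum_{R\in\mathcal R}e^{-ht(R)}\le\Gamma\kappa^{-\alpha}\sum_P|f(P)|^\alpha\le Ce^{-hk_0}\le\tfrac12\tag{6}$$
for large $k_0$. We now fix such a $k_0$. Inequality (6) plays the role of transience of the Markov graph in [8].

Let $\mu$ be ergodic. If $\mu(H)=0$, then $\mu$ is carried by $K$, where $f=F$. So $h_\mu(f)\le\log s<h$.

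Otherwise, let $\mu_H$ be the normalised restriction of $\mu$ to $H$. By the expansion just noted, $\mathcal R$ is a generator for the return map. Kac's formula gives $\int t\,d\mu_H=1/\mu(H)$. By Jensen's inequality and (6),
$$-\sum_R\mu_H(R)\log\mu_H(R)-\frac h{\mu(H)}=\sum_R\mu_H(R)\log\frac{e^{-ht(R)}}{\mu_H(R)}\le-\log2.$$
Abramov's formula now gives $h_\mu(f)\le h-\mu(H)\log2<h$.

By ergodic decomposition, every invariant measure has entropy less than $h$.

### 3.3. Lower bounds for $h_{\rm top}$ and $h_{\rm loc}$

Let $Z_k\subset H_*\subset I$ be the compact interval occupied by the $k$-th tour. Then $|Z_k|\to0$. Put $n_k=1+a+k+qk^2+k_*$.

Each crossing step over $Y_{k,\mathbf w}$ contains in its interior a compact interval that $f$ maps onto $AB^k\psi_{\mathbf w}\chi(Z_k)$. The iterate $f^{n_k}$ maps this interval onto $Z_k$. These intervals form a horseshoe with at least $M_k\#W_k'\ge e^{hqk^2}/D$ members. Letting $k\to\infty$ gives $h_{\rm top}(f|_I)\ge h$.

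By §3.2 and the variational principle, **$h_{\rm top}(f|_I)=h$ and there is no maximal measure.**

Now use only the $M_k$ intervals belonging to one word $\mathbf w\in W_k'$, and consider the points that remain in them under all iterates of $f^{n_k}$. At each time, the images of these points under $f$ lie in one interval of length at most $|Z_k|$. So they lie in a single Bowen ball of radius $|Z_k|$, of any order. They include $M_k^j$ points that are $(jn_k,\delta)$-separated, with $\delta>0$ independent of $j$. Hence
$$h_{\rm loc}(f|_I)\ge\lim_k\frac{\log M_k}{n_k}=\ell .$$

### 3.4. The upper bound for $h_{\rm loc}$

Given $\delta>0$, cut $X$ into $N_\delta$ intervals of length less than $\delta$. We use the following elementary fact.

> **(M)** If $f^0,\dots,f^{n-1}$ are monotone on a set, then its points have at most $nN_\delta$ itineraries of length $n$ with respect to these intervals.

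Indeed, as one moves through the set from left to right, each coordinate of the itinerary changes at most $N_\delta-1$ times.

**Multiplicity over a gap.** Let $G$ have depth $d$. Since $\tau\ge k$ on $AB^kU$, only tours with $k\le d$ meet $G$. In such a tour, $G$ lies in at most three non-crossing moves and at most one target. If it lies in a target, then $d\ge qk^2$, so that target has multiplicity at most $5e^{\ell d}$. Thus $G$ lies in the images of at most $d(3+5e^{\ell d})$ steps of $Z$.

Fix $\eta>0$, and choose $d_*$ such that this number is at most $e^{(\ell+\eta)d}$ for all $d\ge d_*$. By Lemma 3(a), there is a step endpoint $z'\in Z\setminus\{z\}$ such that $\tau\ge d_*$ on $f(Z')$, where $Z'=(z',z)$.

Let $\Delta$ be the finite set of endpoints of the pieces whose interiors miss $Z'$. It contains $z'$, $z$ and $\partial H$. Let $\mathcal A$ be the partition of $X$ into the points of $\Delta$ and the components of $X\setminus\Delta$. One atom is $Z'$, and $f$ is monotone on every other atom.

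**A Bowen ball has few $\mathcal A$-itineraries.** Fix an integer $b\ge1$. We have $\Delta\subset\overline H$ and $f(\Delta)\subset Q$, so $\operatorname{dist}(f^j\Delta,\Delta)\ge\kappa$ for all $j\ge1$. Therefore, for small $\varepsilon$, two times at which an orbit is within $\varepsilon$ of $\Delta$ differ by more than $b$.

At such a time $j<n$ for $x$, the set $f^j\mathcal B_n(x,\varepsilon)$ meets at most three atoms, if $\varepsilon$ is small. At any other time it meets only one. So the points of $\mathcal B_n(x,\varepsilon)$ have at most $3^{n/b+1}$ $\mathcal A$-itineraries of length $n$.

**Separated points with one itinerary.** Fix an $\mathcal A$-itinerary of length $n$, let $Y$ be the set of points following it, and let $t_1<\dots<t_m$ be its times in $Z'$. If $m=0$, then (M) applies to $Y$ directly. Suppose $m\geq1$.

For $j<m$, consider the part of the itinerary from time $t_j+1$ to the next visit to $H$. Before that visit it uses only affine branches of $F$, so the points following this part form an interval in $\Omega$. Hence $f^{t_j+1}Y$ lies in a single gap $G_j$, and
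$$d_*\le\tau(G_j)<t_{j+1}-t_j .$$
So $f^{t_j}Y$ is covered by at most $e^{(\ell+\eta)(t_{j+1}-t_j)}$ steps.

Specifying these steps for all $j<m$ splits $Y$ into at most $e^{(\ell+\eta)n}$ sets $Y'$. On each $Y'$ the maps $f^0,\dots,f^{t_m}$ are monotone. The iterates needed for the remaining times are monotone on $f^{t_m+1}Y'$. Applying (M) twice gives $\operatorname{sep}(n,\delta,Y')\le(nN_\delta)^2$.

Altogether,
$$\operatorname{sep}(n,\delta,\mathcal B_n(x,\varepsilon))\le3^{n/b+1}e^{(\ell+\eta)n}(nN_\delta)^2$$
for all $x,n,\delta$. Since $\eta$ and $b$ are arbitrary, **$h_{\rm loc}(f|_I)=\ell$.**

### 3.5. The entropy of the critical set

Every target is crossed at least three times, so both of its endpoints are values at turning points. Therefore $f(C(f|_I))$ differs by a finite set from $A(V_\infty)$, where
$$V_\infty=\bigcup_{k\ge k_0}\ \bigcup_{\mathbf w\in W_{k^2}}B^k\psi_{\mathbf w}(\partial V).$$
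The entropy of a set is unchanged by applying $f$ or by adding finitely many points. So $h_{\rm crit}(f|_I)=h_{\rm top}(V_\infty,f)$.

Let $\delta$ be smaller than the distances between the intervals $\psi_iU$. The points $B^k\psi_{\mathbf w}(y_*)$, $\mathbf w\in W_{k^2}$, are $(k+qk^2,\delta)$-separated. Hence $h_{\rm top}(V_\infty,f)\ge c$.

Conversely, given $n$, put $j=\lceil n/q\rceil$. The set $V_\infty$ is covered by $B^nU$, the intervals $B^k\psi_{\mathbf w}U$ with $k<n$ and $\mathbf w\in W_j$, and at most $2n\#W_j$ further points (those with $k<n$ and $k^2<j$). On each of these intervals $f^0,\dots,f^{n-1}$ are affine. By (M), for every $\delta>0$,
$$\operatorname{sep}(n,\delta,V_\infty)\le nN_\delta\,(1+3ne^{cqj}).$$
Hence $h_{\rm crit}(f|_I)=c$. This proves Theorem A. The Corollary follows by taking $c=h-\ell$. ∎

## 4. Proof of Theorem B

Use Section 2 with $c=0$ and $L=e^{h+1}$. End values will no longer all lie in $Q$, so we need a substitute for Lemma 3(a). It is the usual bounded distortion argument.

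**Lemma 5.** *Let $f$ be a $C^1$ interval map that is $C^2$ near a compact forward invariant set $Q'$. Suppose that for each $x\in Q'$ there is $m\ge1$ with $|(f^m)'(x)|>1$. Then there is $\kappa'>0$ such that, for all $v\in Q'$ and $y\ne v$,*
$$|(f^i)'(y)|\ge\kappa'/|y-v|\quad\text{for some }i\ge0.$$
*Given a neighbourhood of $Q'$, one can choose $\kappa'$ to work for all maps that agree with $f$ on it.*

*Proof.* By compactness there is a closed $\delta$-neighbourhood $W$ of $Q'$, inside the given one, with two properties. First, $f$ is $C^2$ and $f'\ne0$ on $W$. Second, there are $C>0$ and $\lambda>1$ such that $|(f^n)'(x)|\ge\lambda^n/C$ whenever $x,\dots,f^{n-1}x\in W$.

Let $Y$ be the interval with endpoints $v,y$, and let $i$ be least with $|f^iY|>\delta$. It exists by expansion. The earlier images lie in $W$, and their lengths have sum at most $C\delta\sum_{n\ge0}\lambda^{-n}$. So the distortion of $f^i$ on $Y$ is bounded by a constant $C'$, and $|(f^i)'(y)|\ge\delta/(C'|Y|)$. ∎

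### 4.1. The construction

Fix $\varepsilon\in(0,1)$ with $\varepsilon(2+e^{hk_*})<1/\Gamma$. Fix a large $k_0$ with $N_0e^{-hk_0}\le\varepsilon$. Put $n_*=k_*+a+3$. Let $V'\subset V^\circ$ be a compact interval containing $\chi(Z)$ and $B^2V$.

Divide $Z\setminus\{z\}$ into consecutive compact *zones* $Z_1,Z_2,\dots$, with $|Z_k|=2^{-k}\omega$. Call $\lfloor k/2\rfloor$ the *parent* of $k\ge1$. The *ancestors* of $k$ are the positive integers among $k,\lfloor k/2\rfloor,\lfloor k/4\rfloor,\dots$.

We fill the zones one at a time. Let $f_k$ be the $C^\infty$ map with $Z_1,\dots,Z_k$ filled and with value $u$ on the rest of $Z$. At stage $k$ we also define an integer $n_k$ and a finite family $\Psi_k$. Its members are diffeomorphisms $\theta$ of $V^\circ$ onto disjoint subintervals of $V'$, with $f_k^{n_k}\theta=\mathrm{id}$. Write
$$\xi_k=\#\Psi_k\,e^{-hn_k},\qquad\lambda_k=\lceil\log(1/\xi_k)\rceil+1,\qquad O_k=\bigcup_{\theta\in\Psi_k}\bigcup_{0\le i<n_k}f_k^i(\theta V').$$
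Start with $\Psi_0=\{B^2\}$ and $n_0=2$. Then $\xi_0<1$ and $O_0\cap H=\emptyset$. For $k\ge1$ we shall ensure:

- **(a)** $\varepsilon2^{-k-1}\le\xi_k\le\varepsilon2^{-k}$ and $n_k\ge2^k$.
- **(b)** $|f_k'|\le2/k$ on $Z_k$.
- **(c)** The compact set $O_k$ meets $H$ only in interiors of crossing steps of zones indexed by ancestors of $k$.
- **(d)** Condition (ii) of Lemma 4 holds on the steps of $Z_k$, for $f_k$ and for every $C^1$ map obtained from it by filling later zones.

Let $j$ be the parent of $k$. Take a large integer $m=m_k$, and put $b_k=m\lambda_j$ and $n_k=n_*+b_k+mn_j$. The targets are the disjoint compact intervals $\Theta(V)$, where
$$\Theta=AB^{b_k}\theta_1\cdots\theta_mB^2,\qquad\theta_1,\dots,\theta_m\in\Psi_j .\tag{7}$$
Give them all the multiplicity $M_k$, defined as the largest odd integer with
$$M_k\,\xi_j^m\,e^{-h(n_*+b_k)}\le\varepsilon2^{-k}.\tag{8}$$
For large $m$ we have $M_k\ge3$. The tour stays in $AB^{b_k}V$. By (8), its total length is at most
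$$(M_k+3)L^{-b_k}|V|\le2|V|e^{hn_*}\big(e^{-\lambda_j}/\xi_j\big)^m\le2|V|e^{hn_*}e^{-m}.\tag{9}$$
Realise each move of length $d$ by a step of width $kd$. For large $m$ these steps occupy less than half of $Z_k$. Fill the rest with two steps of equal width, from $u$ to $AB^{b_k}y_*$ and back. For large $m$, (b) holds. We also require $5e^{-hb_k}\le\varepsilon2^{-k}$.

For each crossing step $P$ over a target $\Theta(V)$, put into $\Psi_k$ the map
$$\theta=\chi\circ(f_k|_P)^{-1}\circ\Theta,\quad\text{restricted to }V^\circ .$$
These maps have disjoint images in $\chi(Z)\subset V'$, and $f_k^{n_k}\theta=\mathrm{id}$. The number $\xi_k$ is the left side of (8), so (a) holds for large $m$.

Call the first $n_k$ points of the orbit of a point of $\theta V'$ a *$\theta$-passage*. It visits the interior of $P$ at time $k_*$. It later contains a $\theta_1$-passage, ..., a $\theta_m$-passage, at times that do not depend on $\theta$. At all other times it is outside $H$. This proves (c).

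For (d), let $Q'$ be the closure of the union of the forward $f_{k-1}$-orbits of all the sets
$$AB^b\theta_1\cdots\theta_nB^2(\partial V),\qquad b,n\ge0,\quad\theta_i\in\Psi_j .$$
This set does not depend on $m$. It is contained in the compact set $E\cup O_j$, which misses the part of $Z$ not yet filled. By (c) and (d) at earlier stages, and since $|f_{k-1}'|=L$ off $H$, Lemma 5 applies to $Q'$. It gives a constant $\kappa'$ independent of $m$ and of how the zones $Z_k,Z_{k+1},\dots$ are filled.

By (9), for large $m$ all steps of the tour have width at most $\gamma\kappa'/2$. If the end value $v$ in (2) is a target endpoint, then $v\in Q'$, and (2) and Lemma 5 give $|(f^{i+1})'(x)|\ge2$. All other end values lie in $Q$, and (3) applies. This proves (d) and completes the induction.

The maps $f_k$ converge uniformly to a map $f$. By (b), $f$ is $C^1$, so it is a filling. Each end value lies in $Q$ or has an iterate in $\partial V\subset Q$. By Lemma 4, $f|_I$ is mixing.

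### 4.2. The upper bound on entropy

**Claim.** *$h_{\rm top}(f_k)<h$ for every $k$. Hence $h_{\rm top}(f)\le h$, by (T3).*

*Proof.* Cover the pieces of $f_k$ by finitely many sets $P$, each with a time $t(P)\ge1$ such that $f_k^{t(P)}$ is injective on $P$:

- each background piece, with $t=k_0$;
- each crossing step in $Z_i$, $i\le k$, with $t=n_i-k_*$;
- at most five more sets in each such $Z_i$, with $t=b_i$. These are the first and last steps of the tour, the union of the steps connecting consecutive targets, and the two additional steps.

Then
$$\sum_Pe^{-ht(P)}\le N_0e^{-hk_0}+\sum_{i=1}^k\big(e^{hk_*}\xi_i+5e^{-hb_i}\big)<1/\Gamma .$$
By continuity there is $\beta\in(\log s,h)$ with $\sigma:=\Gamma(\beta)\sum_Pe^{-\beta t(P)}<1$. Let $t_{\max}$ be the largest $t(P)$.

Fix $y\in H$ and suppose $f_k^nx=y$. This orbit segment lies in $\Omega$. Before time $n$ it avoids the remaining plateau, whose image lies in $K$.

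Encode the segment as follows. Record the gap $G$ containing the current point, and advance $\tau(G)$ iterates, arriving in $H$. If fewer than $t_{\max}$ iterates remain, stop. Otherwise record a set $P$ containing the current point, advance $t(P)$ iterates, and repeat.

The stopping point lies in the finite set $\bigcup_{i<t_{\max}}f_k^{-i}(y)$. By injectivity, this point and the recorded string determine $x$. Therefore
$$\sum_n\#f_k^{-n}(y)\,e^{-\beta n}\le C\,\Gamma(\beta)\sum_{i\ge0}\sigma^i<\infty .$$

Now suppose $f_k^n$ has an $N$-horseshoe. One of its intervals contains a point $y'\in\Omega$, which has at least $N^i$ preimages under $f_k^{ni}$. Applying the last bound to $y=F^{\tau(y')}y'$ gives $\frac1n\log N\le\beta$. By (T2), $h_{\rm top}(f_k)\le\beta<h$. ∎

### 4.3. The maximal measures

A *ray* is a set $\mathbf b=\{1=k_1<k_2<\cdots\}$ in which each $k_i$ is the parent of $k_{i+1}$. There are continuum many rays, and two distinct rays have finite intersection. Fix a ray $\mathbf b$.

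For $k\in\mathbf b$, the compact set
$$\bigcap_{n\geq 1}\ \bigcup_{\theta_1,\dots,\theta_n\in\Psi_k}\theta_1\cdots\theta_n(V')$$
is $f^{n_k}$-invariant and factors onto the full shift over $\Psi_k$. Lift the uniform Bernoulli measure to an $f^{n_k}$-invariant measure on this set. Let $\nu_k$ be the average of its images under $f^0,\dots,f^{n_k-1}$. Then $\nu_k$ is $f$-invariant and supported in $O_k\cap I$.

For $j\in\mathbf b$, let $\mathcal P_j$ be the finite partition into the interiors of the crossing steps of $Z_j$ and the rest of $X$. These crossing steps correspond bijectively to the members of $\Psi_j$.

For $k\in\mathbf b$ with $k>j$, a passage of a member of $\Psi_k$ visits $Z_j$ exactly
$$N_{jk}=\prod_{i\in\mathbf b,\ j<i\le k}m_i$$
times, and these times do not depend on the member. A member of $\Psi_k$ is specified by one of the $M_k$ crossings and an arbitrary tuple in (7). By induction, when it is chosen uniformly, the crossing steps used at the $N_{jk}$ visits are independent and uniformly distributed. Hence
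$$h_{\nu_k}(f,\mathcal P_j)=\frac{N_{jk}\log\#\Psi_j}{n_k}=\frac{N_{jk}n_j}{n_k}\Big(h+\frac{\log\xi_j}{n_j}\Big).\tag{10}$$

If $i'$ is the parent of $i$, then
$$\frac{m_in_{i'}}{n_i}=1-\frac{n_*+m_i\lambda_{i'}}{n_i}\ge1-\frac{n_*+\lambda_{i'}}{n_{i'}} .$$
By (a), $\lambda_i=O(i)$ and $n_i\ge2^i$. Multiplying along the ray gives
$$1\ge\frac{N_{jk}n_j}{n_k}\ge1-\sum_{i\ge j}(n_*+\lambda_i)2^{-i}.$$
So the quantity (10) tends to $h$ as $j\to\infty$, uniformly in $k>j$.

Let $\mu_{\mathbf b}$ be a weak-$*$ limit point of the $\nu_k$, as $k\to\infty$ in $\mathbf b$. The description of passages shows that
$$H\cap\operatorname{supp}\mu_{\mathbf b}\subset\{z\}\cup\bigcup_{i\in\mathbf b}(O_i\cap Z_i).\tag{11}$$
Here each $O_i\cap Z_i$ is a compact subset of the interiors of the crossing steps of $Z_i$, so the right side is closed. In particular the boundary of $\mathcal P_j$ has $\mu_{\mathbf b}$-measure zero.

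It follows that $\nu\mapsto h_\nu(f,\mathcal P_j)$ is upper semicontinuous at $\mu_{\mathbf b}$. Therefore
$$h_{\mu_{\mathbf b}}(f)\ge h_{\mu_{\mathbf b}}(f,\mathcal P_j)\ge\liminf_{k\in\mathbf b}h_{\nu_k}(f,\mathcal P_j).$$
Letting $j\to\infty$ gives $h_{\mu_{\mathbf b}}(f)\ge h$. By the Claim, $h_{\rm top}(f|_I)=h$ and $\mu_{\mathbf b}$ is maximal.

Almost every ergodic component of $\mu_{\mathbf b}$ is maximal and is supported in $\operatorname{supp}\mu_{\mathbf b}$. Choose one such component for each ray.

Suppose two distinct rays gave the same measure $\mu$. By (11), $\mu$ would charge only finitely many zones. Then $f=f_k$ would hold $\mu$-almost everywhere for some $k$. So $\mu$ would be an $f_k$-invariant measure of entropy $h$, contradicting the Claim.

Thus $f|_I$ has continuum many ergodic maximal measures. ∎
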